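\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[body={154mm,229mm},top=34mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\newcommand{\Ymin}{Y^{\min}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Backward Stochastic Differential Equations with Arbitrary Singular Terminal Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the BSDE with driver $-y|y|^{q-1}$, $q>1$, has a solution for every measurable terminal value $\xi$ with values in $[-\infty,\infty]$. The solution is bounded on compact subsets of $[0,T)$ and continuous at $T$. For $\xi\ge0$ it may have to become negative near $T$, and we determine by how much: given a nondecreasing function $\ell\ge0$, every $\xi\ge 0$ has a solution $Y\ge-\ell$ if and only if $\int_0^T\ell_t(T-t)^{p-2}dt=\infty$, where $1/p+1/q=1$. The minimal super-solution is always a limit of such solutions. These results hold for random drivers that also depend on $z$. For odd monotone drivers, existence extends to random terminal times. When $\xi=g(W_T)$ with $g$ an arbitrary Borel function, we use the Borsuk--Ulam theorem to obtain $Y$ from a classical solution of the heat equation with absorption.
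\end{abstract}

\vspace{0.3cm}
\noindent{\bf AMS 2020 class:} 60H10, 60H30, 60G44, 35K57, 35K58

\section{Introduction}

Let $q>1$ and $1/p+1/q=1$. The ordinary differential equation $dy/dt=y|y|^{q-1}$ has two solutions on $[0,T)$ that blow up at time $T$, namely
\begin{equation}\label{e:y}
y_t\doteq((q-1)(T-t))^{1-p}
\end{equation}
and $-y_t$. Its other solutions on $[0,T)$ lie between these two and are bounded. Thus every terminal value in $[-\infty,\infty]$ is attained.

Now let $W$ be a $d$-dimensional Brownian motion with augmented filtration $\{\F_t\}$, and let $\xi$ be an $\F_T$-measurable random variable with values in $[-\infty,\infty]$. The stochastic form of the same problem is the backward stochastic differential equation (BSDE)
\begin{align}
Y_s&=Y_t+\int_s^tf(r,Y_r,Z_r)\,dr-\int_s^tZ_r\,dW_r,\qquad 0\le s\le t<T,\label{e:SDE}\\
\lim_{t\to T}Y_t&=\xi\quad\text{almost surely (a.s.)},\label{e:term}
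\end{align}
whose basic driver is
\begin{equation}\label{e:power}
f(y)=-y|y|^{q-1}.
\end{equation}
An adapted pair $(Y,Z)$ satisfying \eqref{e:SDE} is a \emph{local solution} if, for every $t<T$, $Y$ is continuous and bounded by a constant on $[0,t]$ and $\EE\int_0^t|Z_r|^2dr<\infty$. It is a \emph{solution} if \eqref{e:term} also holds. Since $Y$ determines $Z$, we usually omit $Z$. For the driver \eqref{e:power}, every local solution satisfies $|Y_t|\le y_t$.

For $\xi\ge0$, Popier \cite{P06} constructed the minimal super-solution $\Ymin$. This is the increasing limit of the solutions with terminal values $\xi\wedge n$, and it satisfies $\lim_{t\to T}\Ymin_t\ge\xi$. He obtained equality for a class of terminal values $g(W_T)$ with $\{g=\infty\}$ closed. Sezer, Kruse and Popier \cite{SKP} gave the first non-Markovian examples of equality: $\xi=\infty\cdot\one_B$ for $q>1$ and $\xi=\infty\cdot\one_{B^c}$ for $q>2$, where $B$ is a ball in path space. They asked for which $\xi$ the BSDE (\ref{e:SDE},\ref{e:term}) with driver \eqref{e:power} has a solution. Later works treat smooth functionals of the path \cite{MP}, events defined by stopping times under general drivers \cite{APS}, and random terminal times \cite{SPS}. The last of these lists $\xi=\infty\cdot\one_A$, with $A$ an arbitrary event, as open even for $d=1$ and a deterministic terminal time.

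\vspace{0.3cm}
The \emph{goal of this paper} is to answer the question of \cite{SKP}: a solution exists for every $\xi$ and every $q>1$. The equation of \cite{SKP}, like (\ref{e:SDE},\ref{e:term}), puts no restriction on the sign of $Y$, and this turns out to be essential. Even for $\xi\ge0$ a solution may be forced to take negative values. To measure this, call a nondecreasing function $\ell:[0,T)\to[0,\infty)$ a \emph{floor} and put
\[
I(\ell)\doteq\int_0^T\ell_t\,(T-t)^{p-2}\,dt .
\]
We prove the following alternative for the driver \eqref{e:power}, and a version of it for general drivers of the same growth.
\begin{enumerate}
\item If $I(\ell)=\infty$, every $\xi\ge0$ has uncountably many solutions with $Y\ge-\ell$. Moreover, $\Ymin$ is a limit of such solutions that are nonnegative with probability tending to one (Theorem \ref{t:exist}).
\item If $I(\ell)<\infty$, some $\xi=\infty\cdot\one_A$ has no solution with $Y\ge-\ell$, and $\xi\equiv\infty$ has exactly one (Theorem \ref{t:sharp}).
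\end{enumerate}
For example, a floor equal to $y_t/|\log(T-t)|^{\gamma}$ near $T$ is in the first case for $\gamma\le1$ and in the second for $\gamma>1$.

We stress that we do not prove continuity of $\Ymin$ at $T$, which is the form of the problem studied in \cite{MP,APS,SPS}. That property is false in general, as the second case with $\ell=0$ shows, and we do not characterize the individual $\xi$ that have it.

\vspace{0.3cm}
The main idea is a renewal argument. Following the treatment of $\infty\cdot\one_B$ in \cite{SKP,APS}, we construct solutions $X^k$ that attain $\xi$ on events $F_k\uparrow\Omega$. If $F_k$ fails, this becomes known before $T$, and $X^k$ is bounded from then on. At a sequence of times $t_k\uparrow T$ the process $Y$ makes a bet. If it wins, it joins $X^k$; if it loses, it joins a bounded solution and tries again. A win at a sufficiently late time is final. The chance of winning is at least a constant times the stake divided by $y_{t_k}$, and $I(\ell)=\infty$ says that these chances can be made to have an infinite sum while $Y$ stays above $-\ell$.

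Repeated betting is the idea behind Dudley's theorem \cite{Dud} that every finite $\F_T$-measurable random variable is an It\^o integral. Our problem differs in two ways. A continuous local martingale cannot tend to $+\infty$, so infinite values must be produced by the driver. The same driver bounds all local solutions, and so it limits the stakes. This limit matters: existence for all $\xi$ fails as soon as the driver has different exponents at $+\infty$ and $-\infty$ (Corollary \ref{c:asym}).

Section \ref{s:random} treats random terminal times, as in \cite{P07,SPS}, and odd monotone drivers with no growth assumption. There we show that if the constant $+\infty$ is attained by a nonnegative solution, then every $\xi$ is attained (Theorem \ref{t:random}).

The solutions described so far depend on the past of $W$, even if $\xi=g(W_T)$. In Section \ref{s:markov} we show by a different method that for such $\xi$ one can take $Y_t=u(W_t,T-t)$, where $u$ is a classical solution of
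\begin{equation}\label{e:PDE}
\partial_su=\tfrac12\Delta u-|u|^{q-1}u .
\end{equation}
Thus every Borel function $g:\R^d\to[-\infty,\infty]$ is almost everywhere the initial value of a solution of \eqref{e:PDE} (Theorem \ref{t:markov}). This is a nonlinear counterpart, with infinite values allowed, of Lusin's theorem on harmonic functions with prescribed measurable boundary values; see \cite{Geh}. The theory of initial traces for \eqref{e:PDE} in \cite{MV,GV} concerns nonnegative solutions, and for these the statement is false.

Recall finally that $\Ymin$ gives the value function of an optimal liquidation problem with terminal penalty $\xi$; see \cite{KP} and \cite[Section 4]{SKP}. By Theorem \ref{t:exist}, this value can always be approximated from below by solutions that attain $\xi$ exactly. Some open questions are collected in the Conclusion.

\section{Existence for an arbitrary terminal value}\label{s:exist}

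We write $\EE_t$ and $\PP_t$ for conditioning on $\F_t$, and we set $0\cdot\infty=0$. In this section and the next, $f$ is progressively measurable and, for a constant $\kappa\ge1$,
\begin{itemize}
\item[(A1)] $0\le f(t,0,0)\le\kappa$ and $|f(t,y,z)-f(t,y,z')|\le\kappa|z-z'|$;
\item[(A2)] $0\le f(t,y,z)-f(t,y',z)\le\kappa(1+|y|+|y'|)^{q-1}(y'-y)$ for $y\le y'$;
\item[(A3)] $|f(t,y,0)-f(t,0,0)|\ge|y|^q/\kappa$.
\end{itemize}
These conditions cover \eqref{e:power} and its versions with bounded, nondegenerate random coefficients. For bounded $\F_b$-measurable $\eta$, let $\cE_{t,b}(\eta)$, $t\le b$, denote the bounded solution of \eqref{e:SDE} on $[0,b]$ with terminal value $\eta$. We abbreviate $\cE_t\doteq\cE_{t,T}$. For $\xi\ge0$ we have $\Ymin_t=\lim_n\cE_t(\xi\wedge n)$.

\begin{theorem}\label{t:exist}
Let $\xi$ be $\F_T$-measurable with values in $[-\infty,\infty]$.
\begin{enumerate}
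\item The BSDE {\rm(\ref{e:SDE},\ref{e:term})} has a solution. Given a bounded $\F_T$-measurable $\eta$ and $b<T$, the solution can be chosen equal to $\cE(\eta)$ on $[0,b]$.
\item If $\xi\ge0$ and $\ell$ is a floor with $I(\ell)=\infty$, there are uncountably many solutions with $Y\ge-\ell$.
\item Under the same conditions, there are solutions $Y^N$, $N\ge1$, such that
\[
-\ell\le Y^N\le\Ymin,\qquad \PP(Y^N\ge0\text{ on }[0,T))\to1,
\]
and $Y^N_t\to\Ymin_t$ a.s.\ for each $t<T$. If $f$ does not depend on $z$, then also $Y^N_t\ge-\ell_t\,\PP_t(\xi>0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Subsection \ref{ss:recursion} defines a recursion, and Proposition \ref{p:recursion} shows that it produces a solution. For the first part, run it with $\ell=y$, $S=\Omega$ and the start (i), taking $N$ so large that $t_N\ge b$ and $m_{N-1}\ge\|\eta\|_\infty$. The other two parts are Proposition \ref{p:bounds} of subsection \ref{ss:minimal}.
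\end{proof}

\begin{remark}{\em
For the driver \eqref{e:power} and $\xi=\infty\cdot\one_A$, one has $\Ymin_t\ge y_t\PP_t(A)$ \cite[Section 4]{SKP}. Taking $\ell\le y$, we obtain for every event $A$ a solution with $|Y|\le\Ymin$. Thus $|Y|$ obeys every upper bound known for $\Ymin$.}
\end{remark}

\subsection{Bounded terminal values}

We recall some standard facts; see \cite{PP,EPQ}. Truncation of $f$ in $y$ and the comparison theorem show that $\cE_{\cdot,b}(\eta)$ exists, is unique, and is bounded by $\|\eta\|_\infty+\kappa T$. Also $\cE(0)\ge0$. For $Y=\cE_{\cdot,b}(\eta)$ and $Y'=\cE_{\cdot,b}(\eta')$, linearization gives
\begin{equation}\label{e:lin}
Y_t-Y'_t=\EE^{\QQ}_t\Big[e^{-\int_t^b\alpha_rdr}(\eta-\eta')\Big],\qquad 0\le\alpha\le\kappa(1+|Y|+|Y'|)^{q-1}.
\end{equation}
Here $d\QQ/d\PP$ is the stochastic exponential of $\int\beta\,dW$ for some $|\beta|\le\kappa$, and $\QQ=\PP$ if $f$ does not depend on $z$. In particular, comparison is \emph{local}: if $\eta\le\eta'$ on an event $G\in\F_a$, then $Y\le Y'$ on $[a,b]$ on that event.

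For such a measure $\QQ$, for $a\le b$ and for $B\in\F_b$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:Q}
\PP_a(B)^2\le e^{\kappa^2T}\QQ_a(B),\qquad |\QQ_a(B)-\PP_a(B)|^2\le e^{\kappa^2(b-a)}-1 .
\end{equation}
Applied to \eqref{e:lin}, it gives
\begin{equation}\label{e:stab}
|\cE_{a,b}(\eta)-\cE_{a,b}(\eta')|^2\le e^{\kappa^2T}\,\EE_a|\eta-\eta'|^2 .
\end{equation}

The function $\varphi_t=\kappa^{p-1}((q-1)(b-t+\delta))^{1-p}$ solves $\varphi'=\varphi^q/\kappa$. By (A1)--(A3), $\varphi_t+\kappa(b-t)$ is a super-solution and $-\varphi_t$ is a sub-solution of \eqref{e:SDE} on $[0,b]$. Letting $\delta\to0$ and then $b\to T$, we see that every local solution satisfies
\begin{equation}\label{e:apriori}
|Y_t|\le C_0(T-t)^{1-p},\qquad C_0=C_0(\kappa,q,T).
\end{equation}
By \eqref{e:stab} and \eqref{e:apriori}, local solutions that converge a.s.\ at all times close to $T$ converge a.s.\ at every $t<T$, and their limit is a local solution.

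The next lemma provides the bets.

\begin{lemma}\label{l:split}
Let $a<b\le T$, let $\eta^0,\eta^1$ be bounded and $\F_b$-measurable, and let $G\in\F_a$. Suppose that $\zeta$ is $\F_a$-measurable and lies between $\cE_{a,b}(\eta^0)$ and $\cE_{a,b}(\eta^1)$ on $G$. Then there is $B\in\F_b$, $B\subset G$, such that
\[
\cE_{a,b}(\eta^1\one_B+\eta^0\one_{B^c})=\zeta\quad\text{on }G.
\]
\end{lemma}

\begin{proof}
Let $V$ be a function of $W_b-W_a$ that is uniformly distributed on $(0,1)$. For an $\F_a$-measurable $R$ with values in $[0,1]$, put
\[
H(R)\doteq\cE_{a,b}(\eta^1\one_{\{V\le R\}}+\eta^0\one_{\{V>R\}}).
\]
Since $V$ is independent of $\F_a$, \eqref{e:stab} gives $|H(R)-H(R')|\le C|R-R'|^{1/2}$ a.s. Taking $R$ and $R'$ to be rational constants, we obtain a continuous random function $\tilde H$ on $[0,1]$ that agrees with $H$ at the rationals. Taking only $R'$ rational shows that $H(R)=\tilde H(R)$ a.s.\ for every $R$.

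On $G$ let $R$ be the smallest solution of $\tilde H(r)=\zeta$, which exists by the intermediate value theorem. Put $R=0$ off $G$. Then $R$ is $\F_a$-measurable, and $B=\{V\le R\}$ has the required property.
\end{proof}

\subsection{Solutions that attain $\xi$ on a large event}

Put $t_k\doteq T-2^{-k}T$. For $k\ge1$ consider the three disjoint events
\[
A^+\doteq\{\xi=+\infty\},\qquad A^-\doteq\{\xi=-\infty\},\qquad A^k\doteq\{|\xi|\le k\}.
\]
For $j\ge k$ define
\[
F_{k,j}\doteq\bigcup_{A\in\{A^+,A^-,A^k\}}\big\{\PP_{t_i}(A)>\tfrac12\text{ for }k\le i\le j\big\}\in\F_{t_j},\qquad F_k\doteq\bigcap_{j\ge k}F_{k,j}.
\]
At most one of the three events has conditional probability greater than $1/2$ at time $t_k$. By martingale convergence, that event occurs a.s.\ on $F_k$. Martingale convergence and the inclusions $A^k\subset A^{k+1}$ also show that $F_k$ increases to an event of probability one.

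\begin{proposition}\label{p:targets}
There is a solution $X^k$ with terminal value $\xi\one_{F_k}$ such that, for every $j\ge k$,
\begin{equation}\label{e:release}
X^k=\cE(0)\ \text{ on }[t_j,T)\text{ on the event }F_{k,j}^c .
\end{equation}
If $\xi\ge0$, then $X^k=\lim_n\cE((\xi\wedge n)\one_{F_k})$.
\end{proposition}

\begin{proof}
For $n\ge k$ let $\xi_n$ be $\xi\one_{F_k}$ truncated at $\pm n$. On $\{\PP_{t_k}(A^\pm)>1/2\}$ we have $\xi_n=\pm n\one_{F_k}$. Elsewhere $\xi_n=\xi\one_{F_k}$ does not depend on $n$. These three events belong to $\F_{t_k}$. By local comparison, $\cE_t(\xi_n)$ is monotone in $n$ on each of them for $t\ge t_k$. Hence $\cE(\xi_n)$ converges to a local solution $X^k$.

On $F_{k,j}^c$ all the $\xi_n$ vanish, which gives \eqref{e:release}. In particular $X^k_t\to0$ on $F_k^c$. On $F_k\cap A^+$ we have $X^k_t\ge\cE_t(\xi_n)$ for $t\ge t_k$, and the right side tends to $n$ as $t\to T$. So $X^k_t\to+\infty$ there. The event $F_k\cap A^-$ is symmetric. On the rest of $F_k$, $X^k_t=\cE_t(\xi_k)\to\xi$.
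\end{proof}

\subsection{The recursion}\label{ss:recursion}

Fix a floor $\ell$ with $I(\ell)=\infty$ and an event $S\in\F_T$ containing $\{\xi\ne0\}$. Put
\[
r_k\doteq(T-t_k)^{p-1},\qquad m_k\doteq\min(\ell_{t_k},1/r_k).
\]
The sequence $m_k$ is nondecreasing, and we claim that
\begin{equation}\label{e:diverge}
\sum_{k\ge1}(m_k-m_{k-1})\,r_k=\infty .
\end{equation}
Indeed, the interval $[t_{k-1},t_k]$ contributes at most $C\ell_{t_k}r_k$ to $I(\ell)$. So $\sum_k m_kr_k=\sum_k\min(\ell_{t_k}r_k,1)=\infty$. Since $r_k$ decreases geometrically, writing $m_k$ as a sum of increments and exchanging the sums gives \eqref{e:diverge}. In particular $m_k\to\infty$.

We construct $Y$ on the intervals $[t_k,t_{k+1}]$ in turn. The state at time $t_k$ consists of an $\F_{t_k}$-measurable label $J_k\in\{0,1,\dots,k\}$ and an $\F_T$-measurable variable $\eta_k$. They satisfy
\begin{equation}\label{e:state}
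|\eta_k|\le m_{k-1}\one_S,\qquad
Y_{t_k}=\begin{cases}\cE_{t_k}(\eta_k)&\text{on }\{J_k=0\},\\ X^j_{t_k}&\text{on }\{J_k=j\},\ j\ge1.\end{cases}
\end{equation}
We start at some $N\ge1$ in one of two ways:
\begin{itemize}
\item[(i)] $Y=\cE(\eta)$ on $[0,t_N]$, $J_N=0$ and $\eta_N=\eta$, where $|\eta|\le m_{N-1}\one_S$;
\item[(ii)] $Y=X^N$ on $[0,t_N]$, $J_N=N$ and $\eta_N=0$.
\end{itemize}
Given the state at $t_k$, we distinguish three $\F_{t_k}$-measurable cases.
\begin{itemize}
\item[(a)] \emph{$J_k=j\ge1$.} Let $Y=X^j$ on $[t_k,t_{k+1}]$ and $\eta_{k+1}=0$. Put $J_{k+1}=j$ on $F_{j,k}$ and $J_{k+1}=0$ on $F_{j,k}^c$.
\item[(b)] \emph{$J_k=0$ and $\PP_{t_k}(S)\le1/2$.} Let $Y=\cE(\eta_k)$ on $[t_k,t_{k+1}]$, $\eta_{k+1}=\eta_k$ and $J_{k+1}=0$.
\item[(c)] \emph{The event $G_k\doteq\{J_k=0,\ \PP_{t_k}(S)>1/2\}$.} Put
\[
\eta_{k+1}\doteq\begin{cases}-m_k\one_S&\text{if }Y_{t_k}\le X^k_{t_k},\\ \phantom{-}m_k\one_S&\text{otherwise},\end{cases}
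\qquad \Phi\doteq\cE(\eta_{k+1}).
\]
By \eqref{e:state} and local comparison, $Y_{t_k}$ lies between $\Phi_{t_k}$ and $X^k_{t_k}$. Lemma \ref{l:split} gives an event $B_k\in\F_{t_{k+1}}$, $B_k\subset G_k$, such that
\begin{equation}\label{e:bet}
Y_t\doteq\cE_{t,t_{k+1}}\big(X^k_{t_{k+1}}\one_{B_k}+\Phi_{t_{k+1}}\one_{B_k^c}\big),\qquad t\in[t_k,t_{k+1}],
\end{equation}
starts from the value $Y_{t_k}$ already constructed. Put $J_{k+1}=k$ on $B_k$ and $J_{k+1}=0$ on $G_k\setminus B_k$.
\end{itemize}
Local comparison and \eqref{e:release} show that \eqref{e:state} holds at $k+1$. Each step involves finitely many processes that are bounded on $[t_k,t_{k+1}]$. Therefore $Y$ is a local solution.

\begin{proposition}\label{p:recursion}
With either start, $Y_t\to\xi$ a.s.\ as $t\to T$.
\end{proposition}

\begin{proof}
We first bound from below the probability of winning a bet. The constants $c,C>0$ below do not depend on $k$.

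Apply \eqref{e:lin} to $\cE(\eta_k)$ and $\Phi$. Both are bounded by $m_k+\kappa T$, and $m_k^{q-1}\le1/(T-t_k)$. Hence $\int_{t_k}^T\alpha_rdr\le C$. On $G_k$, the difference $\eta_k-\eta_{k+1}$ has a sign that is known at time $t_k$, and its modulus is at least $(m_k-m_{k-1})\one_S$. The first inequality in \eqref{e:Q} therefore gives
\[
|Y_{t_k}-\Phi_{t_k}|\ge c\,(m_k-m_{k-1})\quad\text{on }G_k .
\]
Next apply \eqref{e:lin} to \eqref{e:bet} and $\Phi$ on $[t_k,t_{k+1}]$. By \eqref{e:apriori} and the second inequality in \eqref{e:Q},
\[
|Y_{t_k}-\Phi_{t_k}|\le\frac{2C_0}{r_{k+1}}\,\QQ_{t_k}(B_k)\le\frac{2C_0}{r_{k+1}}\big(\PP_{t_k}(B_k)+C2^{-k/2}\big)\quad\text{on }G_k .
\]
Together these give
\begin{equation}\label{e:chance}
\PP_{t_k}(B_k)\ge c\,(m_k-m_{k-1})\,r_k-C2^{-k/2}\quad\text{on }G_k .
\end{equation}

Almost every $\omega$ belongs to $F_k$ for all large $k$. If $B_k$ occurs for such a $k$, then $J_i=k$ for all $i>k$ and no further bet is made. Hence only finitely many $B_k$ occur a.s. By L\'evy's extension of the Borel--Cantelli lemma \cite[12.15]{Wil},
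\begin{equation}\label{e:levy}
\sum_k\PP_{t_k}(B_k)<\infty\quad\text{a.s.}
\end{equation}
A nonzero label can only change to $0$, and the label leaves $0$ only when a bet is won. So $J_k$ is a.s.\ eventually constant.

Suppose that its final value is $j\ge1$. Then $F_{j,k}$ occurs for all large $k$, so $F_j$ occurs. Near $T$ we have $Y=X^j$, and Proposition \ref{p:targets} gives $Y_t\to\xi$.

Suppose that the final value is $0$. On $S$ we have $\PP_{t_k}(S)\to1$, so $G_k$ occurs for all large $k$. By \eqref{e:diverge}, \eqref{e:chance} and \eqref{e:levy}, this happens with probability zero. On $S^c$ we have $\PP_{t_k}(S)\to0$, so case (b) applies from some index $k$ on. By local comparison $Y=\cE(\eta_k)$ on $[t_k,T)$, and $Y_t\to\eta_k=0=\xi$.
\end{proof}

\subsection{Connection to the minimal super-solution}\label{ss:minimal}

\begin{proposition}\label{p:bounds}
Parts 2 and 3 of Theorem \ref{t:exist} hold.
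\end{proposition}

\begin{proof}
Let $\xi\ge0$. By Proposition \ref{p:targets},
\begin{equation}\label{e:Xorder}
0\le\cE(0)\le X^k\le\Ymin .
\end{equation}
The value $Y_{t_{k+1}}$ is either some $X^j_{t_{k+1}}$ or $\cE_{t_{k+1}}(\eta_{k+1})$. In both cases it is at least $\cE_{t_{k+1}}(-m_k\one_S)$. Comparison and \eqref{e:lin} give, for $k\ge N$ and $t\in[t_k,t_{k+1}]$,
\begin{equation}\label{e:lower}
Y_t\ge\cE_t(-m_k\one_S)\ge\cE_t(0)-m_k\QQ_t(S)\ge-\ell_t\,\QQ_t(S).
\end{equation}

For part 2, take $S=\Omega$ and the start (i) with a constant $\eta\ge0$ and $N$ large. Then $Y\ge0$ on $[0,t_N]$, and $Y\ge-\ell$ afterwards by \eqref{e:lower}. By \eqref{e:lin}, $Y_0=\cE_0(\eta)$ is strictly increasing in $\eta$, so these solutions are distinct.

For part 3, take $S=\{\xi>0\}$ and let $Y^N$ be given by the start (ii). The lower bounds follow from \eqref{e:Xorder} and \eqref{e:lower}. We claim that $\eta_k\le0$ for all $k$. If this holds at $k$, then $Y^N_{t_k}\le\cE_{t_k}(0)\le X^k_{t_k}$ on $G_k$. So case (c) chooses the negative sign, and $\eta_{k+1}\le0$. Now \eqref{e:state} and \eqref{e:Xorder} give $Y^N_{t_k}\le\Ymin_{t_k}$ for all $k\ge N$, and comparison gives $Y^N\le\Ymin$.

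On $F_N$ we have $Y^N=X^N\ge0$ throughout, and $\PP(F_N)\to1$. Finally, for $t\le t_N$,
\[
Y^N_t=X^N_t\ge\cE_t((\xi\wedge n)\one_{F_N}).
\]
By \eqref{e:stab}, the right side tends to $\cE_t(\xi\wedge n)$ as $N\to\infty$. Letting $n\to\infty$ proves that $Y^N_t\to\Ymin_t$.
\end{proof}

\section{The case $I(\ell)<\infty$}\label{s:sharp}

This section shows that the condition on $\ell$ in Theorem \ref{t:exist} cannot be weakened, even for Markovian terminal values.

\begin{theorem}\label{t:sharp}
Let $\ell$ be a floor with $I(\ell)<\infty$.
\begin{enumerate}
\item There is an open set $O\subset\R^d$ such that no solution with terminal value $\infty\cdot\one_O(W_T)$ satisfies $Y\ge-\ell$.
\item Every solution with $\xi\equiv\infty$ and $Y\ge-\ell$ is nonnegative. For the driver \eqref{e:power}, the only such solution is $y$.
\end{enumerate}
\end{theorem}

The proof rests on the next estimate. For $\ell=0$ and the driver \eqref{e:power}, a bound of this type was obtained in \cite[Section 4]{SKP} by a control argument. We use only the following consequence of (A1) and (A2): for some $\kappa_1>0$,
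\begin{equation}\label{e:oneside}
f(t,y,z)\ge-\kappa_1\big(y^++(y^+)^q+|z|\big).
\end{equation}

\begin{proposition}\label{p:necessary}
Assume \eqref{e:oneside} and $I(\ell)<\infty$, and put $\Lambda_t\doteq(p-1)\int_t^T\ell_r(T-r)^{p-2}dr$. There are $c>0$ and $t_*<T$ such that every local solution $Y\ge-\ell$ satisfies
\begin{equation}\label{e:necessary}
(T-t)^{p-1}Y_t\ge c\,\PP_t(A)^2-\Lambda_t,\qquad t_*\le t<T,
\end{equation}
where $A\doteq\{\lim_{t\to T}Y_t=+\infty\}$.
\end{proposition}

\begin{proof}
Let $\QQ$ be the measure under which $W+\kappa_1\int Z|Z|^{-1}\one_{\{Z\ne0\}}dr$ is a Brownian motion on $[0,T]$. By \eqref{e:oneside}, the drift of $Y$ under $\QQ$ is at most $\kappa_1(Y^++(Y^+)^q)$. Choose $a>0$ and $t_*\in[0,T)$ with
\[
\kappa_1a^{q-1}+2\kappa_1(T-t_*)\le p-1 .
\]
For $0\le\delta\le T-t_*$ and $t\ge t_*$, put $U^\delta_t\doteq(T-t+\delta)^{p-1}Y_t$. Where $0\le U^\delta_t\le a$ we have $Y_t^{q-1}\le a^{q-1}/(T-t+\delta)$. There the drift of $U^\delta$ is at most
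\begin{equation}\label{e:drift}
\frac{U^\delta_t}{T-t+\delta}\Big(-(p-1)+\kappa_1(T-t+\delta)+\kappa_1a^{q-1}\Big)\le0 .
\end{equation}

We first find the rate at which $Y$ grows on $A$. Let $A_t\doteq A\cap\{Y>0\text{ on }[t,T)\}$; these events increase to $A$. Fix $t\ge t_*$ and $\delta>0$. On $\{Y_t>0\}$, stop $U^\delta\wedge a$ at the first zero of $Y$ after $t$. By \eqref{e:drift} and Tanaka's formula, this is a $\QQ$-supermartingale with values in $[0,a]$, and it tends to $a$ on $A_t$. Hence $(U^\delta_t)^+\ge a\,\QQ_t(A_t)$, which is trivially true on $\{Y_t\le0\}$ as well. Let $\delta\to0$. Since $\QQ_t(A_t)\ge\QQ_t(A_s)$ for $s\le t$, martingale convergence gives
\begin{equation}\label{e:rate}
\liminf_{k\to\infty}U^0_{t_k}\ge a\quad\text{a.s.\ on }A .
\end{equation}

Now take $\delta=0$ and do not stop. Where $U^0_t<0$, the drift of $U^0$ is at most $(p-1)(T-t)^{p-2}\ell_t=-\Lambda'_t$. Since $\ell$ is nondecreasing, we also have $U^0_t\ge-(T-t)^{p-1}\ell_t\ge-\Lambda_t$. Together with \eqref{e:drift}, this shows that $(U^0\wedge a)+\Lambda$ is a nonnegative $\QQ$-supermartingale on $[t_*,T)$. Fatou's lemma and \eqref{e:rate} give $U^0_t+\Lambda_t\ge a\,\QQ_t(A)$. It remains to apply \eqref{e:Q} with $\kappa_1$ in place of $\kappa$.
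\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
For $j\ge1$ choose $s_j\in[t_*,T)$ with $\Lambda_{s_j}+(T-s_j)^{p-1}\le8^{-j}$. Let
\[
O_j\doteq\{x\in\R^d:\ n_jx_1\in(0,2^{-j-2})+\mathbb Z\}.
\]
Take $n_j$ so large that every Gaussian measure with covariance $T$ or $T-s_j$ times the identity gives $O_j$ a mass in $[2^{-j-3},2^{-j-1}]$. Put $O\doteq\bigcup_jO_j$ and $A\doteq\{W_T\in O\}$. Then $\PP(A)\le1/2$ and $\PP_{s_j}(A)\ge2^{-j-3}$. If $Y\ge-\ell$ were a solution with terminal value $\infty\cdot\one_A$, then \eqref{e:necessary} would give
\[
Y_{s_j}\ge8^j\big(c\,4^{-j-3}-8^{-j}\big)
\]
for large $j$. The right side tends to $\infty$, which contradicts $Y_t\to0$ on $A^c$.

If $\xi\equiv\infty$, then \eqref{e:necessary} gives $Y_b\ge(c-\Lambda_b)(T-b)^{1-p}$. So, for each $n$, we have $Y_b\ge n$ for all $b$ close to $T$, and $Y_t\ge\cE_{t,b}(n)\ge0$ for $t\le b$. For the driver \eqref{e:power}, letting $b\to T$ and $n\to\infty$ gives $Y\ge y$. The reverse inequality holds for every local solution.
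\end{proof}

\begin{corollary}\label{c:asym}
Let $f(y)=-(y^+)^q+(y^-)^{\tilde q}$ with $q,\tilde q>1$. Then {\rm(\ref{e:SDE},\ref{e:term})} has a solution for every $\xi$ with values in $[-\infty,\infty]$ if and only if $q=\tilde q$.
\end{corollary}

\begin{proof}
The case $q=\tilde q$ is Theorem \ref{t:exist}. Otherwise, by the symmetry $Y\to-Y$, we may assume $\tilde q>q$. The conjugate exponent $\tilde p$ is then smaller than $p$. By comparison, every local solution satisfies $Y\ge-\ell$ with $\ell_t=((\tilde q-1)(T-t))^{1-\tilde p}$, and $I(\ell)<\infty$. The first part of Theorem \ref{t:sharp} applies, because its proof used only \eqref{e:oneside}.
\end{proof}

\section{Random terminal times}\label{s:random}

We now replace $T$ by a stopping time $\tau$ with $0<\tau<\infty$ a.s. In place of (A1)--(A3), we assume that $f=f(t,\omega,y)$ is progressively measurable, odd and nonincreasing in $y$, and Lipschitz on bounded sets of $y$ uniformly in $(t,\omega)$.

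\begin{theorem}\label{t:random}
Suppose that a continuous adapted process $\hat Y\ge0$ satisfies \eqref{e:SDE} on $[0,\tau)$ and tends to $+\infty$ at $\tau$. Then for every $\F_\tau$-measurable $\xi$ with values in $[-\infty,\infty]$ there is a continuous adapted process $Y$ that satisfies \eqref{e:SDE} on $[0,\tau)$, $|Y|\le\hat Y$, and $\lim_{t\to\tau}Y_t=\xi$ a.s.
\end{theorem}

The hypothesis is essentially that $\tau$ is solvable in the sense of \cite{SPS}. For $\tau=T$ and $f=f(y)$, it holds if $\int^\infty dy/|f(y)|<\infty$. For the driver \eqref{e:power}, it holds at the exit time of $W$ from a smooth bounded domain \cite{P07}.

\begin{proof}
We run the argument of Section \ref{s:exist} with the following four changes.

1. \emph{Bounded terminal values.} Let $b\le\tau$ be a stopping time and let $\eta$ be bounded and $\F_b$-measurable. Let $Y^n$ solve the BSDE on $[0,n]$ with driver $\one_{\{t<b\}}f$ and terminal value $\eta\one_{\{b\le n\}}$. Then $|Y^n|\le\|\eta\|_\infty$, and $|Y^m_t-Y^n_t|\le\|\eta\|_\infty\PP_t(b>n)$ for $t\le n\le m$. The limit defines $\cE_{\cdot,b}(\eta)$. It satisfies the identity in \eqref{e:lin} at stopping times, with $\QQ=\PP$ and $\alpha\ge0$. Local comparison and \eqref{e:stab}, with constant $1$, follow. We now write $\cE=\cE_{\cdot,\tau}$.

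2. \emph{The times $t_k$.} Comparison up to the hitting times of high levels by $\hat Y$ gives $\cE(n)\le\hat Y$. By \eqref{e:lin} and Doob's inequality, $\cE(n)$ increases, uniformly up to each of these times, to a process $\bar Y\le\hat Y$. This process satisfies \eqref{e:SDE} on $[0,\tau)$ and tends to $+\infty$ at $\tau$. Since $f$ is odd, $|\cE(\eta)|\le\bar Y$ for all bounded $\eta$.

Choose $N\ge1$ with $2^N>\bar Y_0$, and for $k\ge N$ let $t_k$ be the first time at which $\bar Y=2^k$. Then $t_k<t_{k+1}<\tau$ and $t_k\uparrow\tau$. Brownian martingales are continuous, so $\PP_{t_k}(A)\to\one_A$ for $A\in\F_\tau$. Proposition \ref{p:targets} therefore holds with the same proof, the bound $\bar Y$ taking the place of \eqref{e:apriori}.

3. \emph{The bets.} Lemma \ref{l:split} holds for stopping times $a<b\le\tau$ once we have a uniform $\F_b$-measurable variable $V$ independent of $\F_a$. A Brownian path a.s.\ does not agree with a given path on any initial interval. So the conditional law of $(W_{(a+r)\wedge b}-W_a)_{r\ge0}$ given $\F_a$ has no atoms. Map this path into $[0,1]$ by a Borel injection and apply the conditional distribution function to obtain $V$.

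4. \emph{The recursion.} Choose increasing constants $m_k>0$ with $\PP(\cE_{t_k}(m_k)<2^{k-1})\le2^{-k}$ for $k\ge N$. Use $S=\Omega$ and the start (i) with $\eta=0$. Apply case (c) on
\[
G_k\doteq\{J_k=0,\ |Y_{t_k}|\le2^{k-2},\ \cE_{t_k}(m_k)\ge2^{k-1}\},
\]
and case (b) on the rest of $\{J_k=0\}$. By comparison, $|Y|\le\bar Y$.

On $G_k$, oddness of $f$ gives $|Y_{t_k}-\Phi_{t_k}|\ge2^{k-2}$, while $|X^k_{t_{k+1}}-\Phi_{t_{k+1}}|\le2^{k+2}$. By \eqref{e:lin}, $\PP_{t_k}(B_k)\ge1/16$ on $G_k$. As in Proposition \ref{p:recursion}, \eqref{e:levy} holds and $J_k$ is eventually constant. Hence only finitely many $G_k$ occur.

Suppose that the final label is $0$. Then $Y$ eventually follows one bounded process $\cE(\eta_k)$. By the Borel--Cantelli lemma, $G_i$ then occurs for all large $i$, which we have just excluded. So the final label is a.s.\ some $j\ge1$, and $Y_t\to\xi$ as before.
\end{proof}

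\section{The Markovian case}\label{s:markov}

We return to the driver \eqref{e:power} and the terminal time $T$, and we use the time variable $s=T-t$. Put $\Sigma\doteq\R^d\times(0,T]$ and $h(u)\doteq|u|^{q-1}u$. A \emph{classical solution} is a function in $C^{2,1}(\Sigma)$ that solves \eqref{e:PDE} and is bounded on each strip $\{s\ge\delta\}$, $\delta>0$. A function $v$ on $\Sigma$ \emph{attains $g$ on $K\subset\R^d$} if
\begin{itemize}
\item $v(W_t,T-t)\to g(W_T)$ as $t\to T$, a.s.\ on $\{W_T\in K\}$; and
\item for almost every $x\in K$ and every $a>0$, $v(x',s)\to g(x)$ as $s\to0$ with $|x'-x|\le a\sqrt s$.
\end{itemize}

\begin{theorem}\label{t:markov}
For every Borel function $g:\R^d\to[-\infty,\infty]$ there is a classical solution $u$ of \eqref{e:PDE} that attains $g$ on $\R^d$. In particular,
\[
Y_t=u(W_t,T-t),\qquad Z_t=\nabla u(W_t,T-t)
\]
solve the BSDE {\rm(\ref{e:SDE},\ref{e:term})} with $\xi=g(W_T)$.
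\end{theorem}

Here $Z$ can no longer be chosen freely, so bets are not available. The proof has three steps:
\begin{enumerate}
\item two comparison estimates (subsection \ref{ss:estimates});
\item construction of a solution that attains $+\infty$ on a fixed fraction of a given compact set and is small away from that set (subsection \ref{ss:block});
\item successive correction of the initial values on compact sets that exhaust almost all of $\R^d$ (subsection \ref{ss:induction}).
\end{enumerate}

\subsection{Two comparison estimates}\label{ss:estimates}

For bounded continuous $\phi$, let $u^\phi$ be the bounded classical solution with initial value $\phi$. We use the comparison principle for bounded sub- and super-solutions and the interior regularity estimates; see \cite{Fri}. Comparison shows that the sup norm of the difference of two classical solutions is nonincreasing in $s$. It also shows that all classical solutions are bounded in modulus by $\varphi_\infty$, where
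\[
\varphi_n(s)\doteq\big(n^{1-q}+(q-1)s\big)^{1-p},\qquad 0<n\le\infty .
\]
Hence the classical solutions form a compact set for locally uniform convergence in $\Sigma$. We write $H_s=e^{s\Delta/2}$ for the heat semigroup. The first lemma is a form of the Keller--Osserman estimate.

\begin{lemma}\label{l:KO}
There is $C_1=C_1(d,q)$ such that, if $\phi=\psi$ on the ball $B(x,\rho)$, then
\[
|u^\phi(x,s)-u^\psi(x,s)|\le C_1\rho^{-2p}s .
\]
\end{lemma}

\begin{proof}
Let $z=u^\phi-u^\psi$. Since $h(a)-h(b)\ge2^{1-q}(a-b)^q$ for $a\ge b$, we have $\partial_sz\le\frac12\Delta z-2^{1-q}z^q$ where $z>0$. Put $\gamma=2p-2$, so that $\gamma q=\gamma+2$. For $C=C(d,q)$ large, the function
\[
\Psi(x')=C\rho^\gamma(\rho^2-|x'-x|^2)^{-\gamma}
\]
satisfies $\frac12\Delta\Psi\le2^{1-q}\Psi^q$ in $B(x,\rho)$ and blows up on its boundary. The maximum principle gives $z\le\Psi$, so $z\le C'\rho^{-\gamma}$ on $B(x,\rho/2)$. On this smaller ball, compare $z$ with the caloric function $4C'\rho^{-\gamma-2}(|x'-x|^2+d\,s)$. Then exchange $\phi$ and $\psi$.
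\end{proof}

\begin{lemma}\label{l:correct}
Let $\tilde v\in C^{2,1}(\Sigma)$ be bounded on each strip $\{s\ge\delta\}$. Let $a(s)\ge0$ be nondecreasing, and let $b(s)\ge0$ be bounded and continuous. If
\[
h(\tilde v-a)-b\le\tfrac12\Delta\tilde v-\partial_s\tilde v\le h(\tilde v+a)+b ,
\]
then there is a classical solution $v$ with $|v-\tilde v|\le a(s)+\int_0^sb(r)\,dr$.
\end{lemma}

\begin{proof}
Let $v^\delta$ solve \eqref{e:PDE} for $s\ge\delta$, with $v^\delta=\tilde v$ at $s=\delta$. For fixed $s_0>\delta$, the functions $\tilde v\pm(a(s_0)+\int_0^sb)$ are a super- and a sub-solution on $[\delta,s_0]$. So $v^\delta$ satisfies the stated bound at time $s_0$. Let $\delta\to0$ along a locally uniformly convergent subsequence.
\end{proof}

\subsection{Infinite initial values with a small effect}\label{ss:block}

Let $\mu$ be the standard Gaussian measure on $\R^d$. For a compact set $E$ put
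\[
D(E,\eps)\doteq\{(x,s)\in\Sigma:\ \dist(x,E)<\eps,\ s<\eps\}.
\]
We call a function $z$ on $\Sigma$ \emph{$\eps$-small off $E$} if $|z|\le\eps$ outside $D(E,\eps)$ and $z(x,s)\to0$ as $s\to0$, uniformly for $\dist(x,E)\ge\eps$. A finite sum of functions that are $\eps_i$-small off compact subsets of $E$ is $\sum_i\eps_i$-small off $E$.

We balance large positive and negative data so that their effects cancel. The parametrization by a sphere is the one used by Pinkus \cite{Pin} to prove the Hobby--Rice theorem \cite{HR}. It applies to our nonlinear equation because $\phi\mapsto u^\phi$ is odd.

\begin{proposition}\label{p:block}
Let $E$ be compact with $\mu(E)>0$, and let $\eps>0$. There are a compact set $K\subset E$ with $\mu(K)\ge\mu(E)/4$ and a classical solution $w$ that is $\eps$-small off $E$, extends continuously to $K^c\times\{0\}$, and attains $+\infty$ on $K$.
\end{proposition}

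\begin{proof}
\emph{Reduction to finitely many conditions.} Let $\chi:\R^d\to[0,1]$ be continuous, equal to $1$ where $\dist(x,E)\le\eps/4$ and to $0$ where $\dist(x,E)\ge\eps/2$. Consider bounded continuous data $\phi$ that vanish where $\chi$ does. By Lemma \ref{l:KO},
\begin{equation}\label{e:far}
|u^\phi(x,s)|\le C_1\big(\dist(x,E)/2\big)^{-2p}s\qquad\text{if }\dist(x,E)\ge\eps .
\end{equation}
So there is a compact set $R\subset\Sigma$, independent of $\phi$, such that $|u^\phi|\le\eps/2$ outside $R\cup D(E,\eps)$. The classical solutions are equicontinuous on $R$. Hence there are points $P_1,\dots,P_M\in R$ such that, for all these $\phi$,
\begin{equation}\label{e:net}
u^\phi(P_1)=\dots=u^\phi(P_M)=0\quad\Longrightarrow\quad|u^\phi|\le\eps/2\ \text{ outside }D(E,\eps).
\end{equation}
Choose $\rho\in(0,\eps/8]$, then $s_0\in(0,\eps\wedge T]$, and then $n<\infty$, so that
\begin{equation}\label{e:choices}
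6\rho(M+3)\le\mu(E)/4,\qquad C_1\rho^{-2p}s_0\le\eps/4,\qquad\varphi_\infty(s_0)-\varphi_n(s_0)\le\eps/4 .
\end{equation}

\emph{Choice of signs.} Let $L$ be a compact interval containing the first coordinates of the points of $E$. For $\theta$ in the unit sphere of $\R^{M+2}$, cut $L$ into consecutive intervals of lengths $|L|\theta_i^2$. Let $\sigma_\theta$ equal $\operatorname{sgn}\theta_i$ on the $i$th interval and $0$ outside $L$. The map $\theta\mapsto\sigma_\theta\in L^1(\R)$ is continuous and odd. Put
\[
\phi_\theta(x)\doteq\frac{n\chi(x)}{2\rho}\int_{x_1-\rho}^{x_1+\rho}\sigma_\theta(r)\,dr .
\]
Then
\[
\theta\mapsto\Big(u^{\phi_\theta}(P_1),\dots,u^{\phi_\theta}(P_M),\int_E\sigma_\theta(x_1)\,\mu(dx)\Big)\in\R^{M+1}
\]
is continuous and odd. By the Borsuk--Ulam theorem it has a zero $\theta$. Write $\phi=\phi_\theta$.

Let $K$ be the compact set of those $x\in E$ for which $\sigma_\theta(x_1)=1$ and $x_1$ is at distance at least $3\rho$ from all endpoints of the intervals. There are at most $M+3$ endpoints, and $\sigma_\theta(x_1)=1$ on half of $E$ in measure. So \eqref{e:choices} gives $\mu(K)\ge\mu(E)/4$. Moreover $|\phi|\le n$, and $\phi=n$ where $\dist(x,K)<2\rho$.

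\emph{Raising the data to $+\infty$ on $K$.} Let $\psi_j=(1-j\dist(\cdot,K))^+$, and let $w$ be a subsequential limit of $u^{\phi+j\psi_j}$ as $j\to\infty$. Since $0\le H_s\psi_j\le1$, the function $\varphi_j(s)H_s\psi_j-n$ is a sub-solution of \eqref{e:PDE}. Comparison gives
\[
w\ge\varphi_\infty(s)H_s\one_K-n .
\]
By martingale convergence and the Lebesgue density theorem, $H_s\one_K$ attains $1$ on $K$. So $w$ attains $+\infty$ on $K$.

Comparison and Lemma \ref{l:KO} give
\begin{equation}\label{e:wu}
0\le w-u^\phi\le C_1\dist(x,K)^{-2p}s .
\end{equation}
In particular, $w$ extends continuously to $K^c\times\{0\}$. By \eqref{e:choices} and \eqref{e:wu}, $w-u^\phi\le\eps/4$ if $\dist(x,K)\ge\rho$ and $s\le s_0$. If $\dist(x,K)<\rho$, then Lemma \ref{l:KO} with $\psi\equiv n$ gives
\[
(w-u^\phi)(x,s_0)\le\varphi_\infty(s_0)-\varphi_n(s_0)+C_1\rho^{-2p}s_0\le\eps/2 .
\]
Thus $w-u^\phi\le\eps/2$ everywhere at time $s_0$, and therefore at all later times. Together with \eqref{e:net}, this proves that $|w|\le\eps$ outside $D(E,\eps)$. The required uniform convergence to $0$ follows from \eqref{e:far} and \eqref{e:wu}.
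\end{proof}

\subsection{Correcting the initial values}\label{ss:induction}

\begin{lemma}\label{l:step}
Let $K$ be compact, possibly empty, and let $v$ be a classical solution that extends continuously to $K^c\times\{0\}$. Let $E\subset K^c$ be compact with $\mu(E)>0$. Suppose that $g|_E$ is finite and continuous, or identically $+\infty$, or identically $-\infty$. Then for every $\eps>0$ there are a compact set $K'\subset E$ with $\mu(K')\ge\mu(E)/16$ and a classical solution $v'$ such that $v'$ attains $g$ on $K'$, $v'$ extends continuously to $(K\cup K')^c\times\{0\}$, and $v'-v$ is $\eps$-small off $E$.
\end{lemma}

\begin{proof}
We may assume $\eps<\dist(E,K)$. Put $\eps_1=\eps/4$.

\emph{A bounded change.} Let $g_0$ be a continuous extension of $g|_E$ to $\R^d$ in the finite case, and let $g_0=0$ otherwise. Let $\chi$ be a continuous cutoff, equal to $1$ near $E$ and to $0$ where $\dist(x,E)\ge\eps_1/2$. Let $\pi$ be a continuous $1$-periodic function with mean zero that equals $1$ near $[0,1/2]$. Put
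\[
\psi_j(x)\doteq\chi(x)\big(g_0(x)-v(x,0)\big)\pi(jx_1),\qquad z_j(\cdot,s)\doteq H_s\psi_j .
\]
The $\psi_j$ are uniformly bounded, are supported in a fixed compact set, and tend weakly to $0$. Hence $b_j(s)\doteq\|z_j(\cdot,s)\|_\infty\to0$ for each $s>0$. The functions $b_j$ are continuous, nonincreasing and uniformly bounded. Put
\[
a_j(s)\doteq\sup\{|z_j(x,r)|:\ \dist(x,E)\ge\eps_1,\ r\le s\}.
\]
Chebyshev's inequality gives $a_j(s)\le Cs$ uniformly in $j$. So $a_j(T)\le\max(Cs,b_j(s))$ for each $s$, and $a_j(T)\to0$. In particular, $z_j$ is $\eps_1$-small off $E$ for large $j$.

Where $\dist(x,E)\le\eps_1$, the function $v$ is bounded, so $|h(v+z_j)-h(v)|\le C_2b_j$ with $C_2$ independent of $j$. Elsewhere $h(v+z_j-a_j)\le h(v)\le h(v+z_j+a_j)$. Lemma \ref{l:correct}, applied to $v+z_j$, gives a classical solution $v_1$ with
\[
|v_1-v-z_j|\le a_j(s)+C_2\int_0^sb_j(r)\,dr .
\]
The right side tends to $0$ with $s$, and it is at most $\eps_1$ for large $j$. So $v_1-v$ is $2\eps_1$-small off $E$, and $v_1$ extends continuously to $K^c\times\{0\}$. Its initial value equals $g_0$ on a neighborhood of the compact set
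\[
E'\doteq\{x\in E:\ jx_1\in[0,1/2]+\mathbb Z\}.
\]
Since $\mu(E')\to\mu(E)/2$, we can fix $j$ so that also $\mu(E')\ge\mu(E)/4$. In the finite case we take $v'=v_1$ and $K'=E'$.

\emph{An infinite change.} Now let $g=\pm\infty$ on $E$. Choose $\lambda>0$ with $\lambda+T\lambda^q\le\eps_1$. Choose $\eps_2\in(0,\lambda]$ so that $v_1(x,0)=0$ for $\dist(x,E')\le\eps_2$ and $|v_1|\le\lambda$ on $D(E',\eps_2)$. Proposition \ref{p:block}, applied to $E'$ and $\eps_2$, gives $K'$ and $w$. Replace $w$ by $-w$ if $g=-\infty$ on $E$. The function
\[
a(s)\doteq\sup\{\min(|v_1(x,r)|,|w(x,r)|):\ x\in\R^d,\ r\le s\}
\]
is at most $\lambda$ and tends to $0$ with $s$. At each point, one of $v_1$ and $w$ has modulus at most $a(s)$. Since $h$ is increasing,
\[
h(v_1+w-a)-\lambda^q\le h(v_1)+h(w)\le h(v_1+w+a)+\lambda^q .
\]
Lemma \ref{l:correct} gives a classical solution $v'$ with $|v'-v_1-w|\le a(s)+s\lambda^q\le\eps_1$. This error tends uniformly to $0$ with $s$, and $v_1$ is bounded near $K'\times\{0\}$. So $v'$ has all the required properties.
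\end{proof}

\begin{proof}[Proof of Theorem \ref{t:markov}]
Start with $u_0=0$ and $K_0=\emptyset$. Suppose that $K_j$ is compact and that $u_j$ is a classical solution that extends continuously to $K_j^c\times\{0\}$. By Lusin's theorem on measurable functions, there is a compact set $E_j\subset K_j^c$ with $\mu(E_j)\ge\mu(K_j^c)/4$ on which $g$ is of one of the three types in Lemma \ref{l:step}. Choose $\eps_j\in(0,2^{-j}]$ with
\begin{equation}\label{e:sep}
\eps_j+\eps_j^{1/4}<\dist(E_j,K_j).
\end{equation}
Lemma \ref{l:step} gives $K'_j$ and $u_{j+1}$. Put $K_{j+1}=K_j\cup K'_j$. Then $\mu(K_{j+1}^c)\le\frac{63}{64}\mu(K_j^c)$, so the sets $K'_j$ cover almost all of $\R^d$. Since $|u_{j+1}-u_j|\le2^{-j}$ for $s\ge2^{-j}$, the $u_j$ converge to a classical solution $u$.

Fix $j$ and let $\Gamma\doteq\{(x,s)\in\Sigma:\dist(x,K'_j)\le s^{1/4}\}$. For $i>j$, \eqref{e:sep} shows that the points of $\Gamma$ with $s<\eps_i$ satisfy $\dist(x,E_i)\ge\eps_i$. So on $\Gamma$ the difference $u_{i+1}-u_i$ is bounded by $2^{-i}$ and tends uniformly to $0$ with $s$. Summing over $i>j$, we see that $u-u_{j+1}\to0$ uniformly on $\Gamma$ as $s\to0$.

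For small $s$, $\Gamma$ contains each region $|x'-x|\le a\sqrt s$ with $x\in K'_j$. By the H\"older continuity of $W$, a.s.\ on $\{W_T\in K'_j\}$ it also contains $(W_t,T-t)$ for $t$ close to $T$. Since $u_{j+1}$ attains $g$ on $K'_j$, so does $u$. As $j$ was arbitrary, $u$ attains $g$ on $\R^d$. The assertion about the BSDE follows from It\^o's formula.
\end{proof}

\section{Conclusion}

For the driver \eqref{e:power}, Theorems \ref{t:exist} and \ref{t:sharp} show that no floor gives both existence and uniqueness for all $\xi\ge0$. The integral $I(\ell)$ diverges exactly when all these terminal values are attained, and it converges exactly when $\xi\equiv\infty$ has a unique solution.

Several questions remain. The proof of Theorem \ref{t:markov} treats positive and negative values symmetrically, so it gives no lower bound better than $-y_t$. It would be of interest to find the analogue of the condition $I(\ell)=\infty$ for solutions of the form $u(W_t,T-t)$; the answer may depend on the dimension.

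Lemma \ref{l:split} uses the Brownian motion to produce events of any prescribed conditional probability on each interval $[t_k,t_{k+1}]$. A filtration generated by a Poisson process alone does not allow this, and it would need a different argument.

Finally, all our constructions use the comparison principle. Their extension to systems, where an infinite terminal value also has a direction, is left for future work.

\end{document}
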